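# Distributed distance-$r$ domination on minor-closed graph classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $r\ge 1$. In the distributed distance-$r$ dominating set problem, the vertices of a graph communicate along its edges to select a small set that is within distance $r$ of every vertex. We study the best approximation ratio that a deterministic LOCAL algorithm can guarantee in a number of rounds independent of the input graph. We determine this ratio for every proper minor-closed class, up to a factor that does not depend on $r$. It is $1$ if the class excludes a path, $\Theta(r)$ if the class contains all paths and excludes a planar graph, and $\Theta(r^2)$ if the class contains all planar graphs. On planar graphs it lies between $3r^2+3r+1$ and $64(r+1)^2$. On graphs of treewidth at most $t$ it lies between $2tr+1$ and $4(t+1)(r+1)$. More generally, on every class of bounded expansion we obtain the ratio $16\beta^2(r+1)^2+\varepsilon$, where $\beta\ge1$ bounds the edge density of the bipartite depth-$r$ minors.

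## 1 Introduction

In the LOCAL model of distributed computing, the input graph is also the communication network. If an algorithm stops after a constant number of rounds, then each vertex decides on the basis of a neighborhood of constant radius. Such algorithms can rarely be exact, so the basic question is how well they approximate.

For Dominating Set on general graphs, no constant ratio is possible [21]. On planar graphs, Lenzen et al. [22] achieved the ratio $130$. This was lowered to $52$ [28], to $11+\varepsilon$ [17] and to $8+\varepsilon$ [29], while Hilke et al. [18] excluded every ratio below $7$. The remaining gap was closed recently by Amiri and Siebertz [3], Picavet [24], and Amiri, Siebertz and Wawrzyniak [4]. Constant ratios are also known for graphs of bounded genus [2], classes with an excluded topological minor [10], and classes of bounded expansion [17].

In this work we consider Distance-$r$ Dominating Set, where a selected vertex serves all vertices within distance $r$. This is domination in the $r$-th power of the graph. Already the square of a star is complete, so the results above do not apply.

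Amiri et al. [1] gave a constant-factor approximation on classes of bounded expansion which takes logarithmically many rounds. Constant-round algorithms were found for graphs with no $K_{2,t}$ minor [11], and by Amiri and Wiederhake [5] for classes of bounded expansion and girth at least $4r+3$. The latter algorithm has ratio $O(r)$ when a minor is excluded, and [5] gives the lower bound $2r+1$ on cycles. This leaves the problem of what can be achieved without the girth assumption, and of how the ratio must grow with $r$. For $r\ge2$ we know of no published constant-round algorithm with a bounded ratio on all planar graphs.

Distance-$r$ domination on sparse graphs is much better understood in kernelization [12, 14]. Our starting point is the kernel of Siebertz [26] for reconfiguring distance-$r$ dominating sets. It first shrinks the set of vertices to be dominated to a *domination core*, by an exchange argument based on uniform quasi-wideness. It then keeps one representative for each way in which a vertex can act on the core. We show that a network can carry out both steps locally.

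### 1.1 Our results

For a class $\mathcal C$, let $\rho_r(\mathcal C)$ be the infimum of the ratios that deterministic constant-round algorithms achieve for Distance-$r$ Dominating Set on $\mathcal C$. The number of rounds may depend on $\mathcal C$, on $r$ and on the ratio, but not on the input graph.

We prove that $\rho_r(\mathcal C)\le16\beta^2(r+1)^2$ for every class of bounded expansion whose bipartite depth-$r$ minors have edge density at most $\beta$, where $\beta\geq 1$ (Theorem 10). This gives $64(r+1)^2$ for planar graphs and $O(h^2\log h\cdot r^2)$ for graphs with no $K_h$ minor. For graphs of treewidth at most $t$ we prove the bound $4(t+1)(r+1)$ (Theorem 14).

We complement these bounds by the lower bounds $3r^2+3r+1$ for planar graphs and $2tr+1$ for treewidth $t$. Together they determine the growth of $\rho_r(\mathcal C)$ on every proper minor-closed class (Theorem 16). Our contribution is the dependence on $r$. For $r=1$, the constants of [3, 4, 24] are better than ours.

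Our algorithm first computes a kernel, which is a covering instance of bounded degree, and solves its linear relaxation almost optimally. For $r=1$ a reduction of this kind was used by Heydt et al. [17]. The constants of the kernel are very large, but they affect only the number of rounds.

The ratio is decided by the rounding step. Every vertex of the core sends flow along shortest paths to its fractional dominators, and we select the vertices that become saturated. We lose one factor $r+1$ because a path has up to $r+1$ vertices. The other factor is the amount of flow that the graph can carry per unit of the fractional solution. We bound it by $O(\beta^2r)$, using the sampling proof of the crossing lemma and an idea of Biswal et al. [6] for turning flows into minors. On graphs of treewidth $t$ it is $O(t)$.

Our lower bounds are direct adaptations of the Ramsey arguments of [9, 18]. The loss they describe is caused by symmetry alone: on minor-free graphs, the integrality gap of the problem is bounded independently of $r$ [7].

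## 2 Preliminaries

**Graphs.** Graphs are finite and simple unless stated otherwise. We write $N_s(v)$ for the set of vertices at distance at most $s$ from $v$, and $N_s(X)=\bigcup_{v\in X}N_s(v)$. An integer $r\ge1$ is fixed throughout, and a *ball* is a set of the form $N_r(v)$.

**Dominating sets.** A set $X$ *$r$-dominates* a set $Z$ if $Z\subseteq N_r(X)$. We write $\gamma_r(G)$, or just $\gamma$, for the minimum size of a set that $r$-dominates $V(G)$. For $x\colon V(G)\to\mathbb R_{\ge0}$ we let $x(A)=\sum_{v\in A}x(v)$. The function $x$ *fractionally $r$-dominates* $Z$ if $x(N_r(u))\ge1$ for all $u\in Z$.

**Minors and bounded expansion.** A graph $H$ is a *depth-$s$ minor* of $G$ if its vertices can be represented by disjoint connected subgraphs of $G$ of radius at most $s$, called branch sets, so that the branch sets of adjacent vertices are joined by an edge. The *edge density* of $H$ is $|E(H)|/|V(H)|$. A class has *bounded expansion* if for each $s$ the depth-$s$ minors of its members have bounded edge density.

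A minor-closed class is *proper* if it omits some graph. Graphs with no $K_h$ minor have edge density $O(h\sqrt{\log h})$ [19, 27]. Hence proper minor-closed classes have bounded expansion.

**Weak reachability.** Given a linear order on $V(G)$, let $W(v)$ be the set of vertices $z$ such that some path of length at most $3r$ from $v$ to $z$ has $z$ as its least vertex. The least vertex of any walk of length at most $3r$ between $u$ and $v$ belongs to $W(u)\cap W(v)$.

**Lemma 1** (Zhu [30]). *For every class $\mathcal C$ of bounded expansion there is an integer $c$ such that every $G\in\mathcal C$ has a linear order with $|W(v)|\le c$ for all $v$.*

We fix such an order for the analysis. Our algorithms know $c$, but not the order.

**Uniform quasi-wideness.** Classes of bounded expansion are nowhere dense, and therefore have the following property.

**Lemma 2** (Nešetřil and Ossona de Mendez [23]). *For every class $\mathcal C$ of bounded expansion there are an integer $s$ and a function $N$ with the following property. If $G\in\mathcal C$ and $A\subseteq V(G)$ has at least $N(m)$ elements, then there are a set $S$ of at most $s$ vertices and a set $B\subseteq A\setminus S$ of at least $m$ vertices that have pairwise distance greater than $2r$ in $G-S$.*

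**The LOCAL model.** Vertices have distinct integer identifiers. In each round they exchange messages of arbitrary size with their neighbors and perform arbitrary computations. After $T$ rounds, the output of $v$ depends only on $G[N_T(v)]$ and its identifiers. Conversely, $v$ can learn this labelled graph in $T+1$ rounds. All our algorithms are deterministic. A *constant* may depend on $\mathcal C$, $r$ and $\varepsilon$, but not on the input graph.

**Lemma 3** (Kuhn et al. [20]). *Let $L\ge1$ and $\varepsilon>0$. Consider set cover instances in which every set has at most $L$ elements and every element lies in at least one and at most $L$ sets. There is a deterministic algorithm, running on the incidence graph, that computes a fractional cover of value at most $1+\varepsilon$ times the fractional optimum. Its number of rounds depends only on $L$ and $\varepsilon$.*

## 3 Local kernels and flows

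In this section $\mathcal C$ is a class of bounded expansion and $G\in\mathcal C$.

### 3.1 Local kernel

We begin with the exchange argument of [12, 26], in an ordered form that we will use twice. The case $k=1$ is the absence of long semi-ladders, see [15].

**Lemma 4.** *For every $k$ there is an integer $q(k)$ with the following property. If $u_1,\dots,u_m$ are distinct vertices of $G$ and $m>q(k)$, then there is an index $i$ such that every set of at most $k$ vertices that $r$-dominates $\{u_{i+1},\dots,u_m\}$ also $r$-dominates $u_i$.*

*Proof.* Let $q(k)=N((k+2)(r+2)^s)$, and apply Lemma 2 to $\{u_1,\dots,u_m\}$ to obtain $S$ and $B$. The *profile* of a vertex lists its distances in $G$ to the vertices of $S$, with distances greater than $r$ replaced by $\infty$. There are at most $(r+2)^s$ profiles, so $k+2$ vertices of $B$ have the same profile. Let $u_i$ be the first of them.

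Suppose that at most $k$ vertices $r$-dominate the other $k+1$. Then one vertex $v$ is within distance $r$ of two of them. The two shortest paths from $v$ form a walk of length at most $2r$ between distinct vertices of $B$, so one of these paths contains a vertex $z\in S$. If this path ends in $u_j$, then
$$\operatorname{dist}(v,u_i)\le\operatorname{dist}(v,z)+\operatorname{dist}(z,u_i)=\operatorname{dist}(v,z)+\operatorname{dist}(z,u_j)\le r.\qquad\square$$

**Domination cores.** A set $Z\subseteq Q$ is a *$k$-core* of $Q$ if every set of at most $k$ vertices that $r$-dominates $Z$ also $r$-dominates $Q$. The set $Q$ is a $k$-core of itself. By Lemma 4, an inclusion-minimal $k$-core has at most $q(k)$ elements.

The network knows neither $\gamma$ nor the whole graph, so it cannot compute a single core for $V(G)$. We instead divide $G$ into $O(\gamma)$ cells and compute one core for each cell. The cells come from a crude first approximation, whose role is played for $r=1$ by the pseudo-covers of [10, 17].

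**Robust sets.** A nonempty set $B\subseteq V(G)$ is *robust* if it is contained in a ball and, whenever at most $c$ balls cover $B$, one of them contains $B$.

**Lemma 5.** *There is a constant $\kappa$ such that a distance-$r$ dominating set $D_0$ of size at most $\kappa\gamma$ can be computed in $O(r)$ rounds.*

*Proof.* For each inclusion-maximal robust set $B$, put into $D_0$ the vertex $v$ of least identifier with $B\subseteq N_r(v)$. Singletons are robust, so $D_0$ $r$-dominates $G$. A robust set containing $u$ lies in $N_{2r}(u)$, and all balls meeting it have their centers in $N_{3r}(u)$. Hence $O(r)$ rounds suffice. It remains to count the maximal robust sets.

Let $D$ be a minimum distance-$r$ dominating set and let $D'=\bigcup_{d\in D}W(d)$. Then $|D'|\le c\gamma$.

**Claim 1.** *Every robust set is contained in $N_r(z)$ for some $z\in D'$.*

*Proof.* Let $B\subseteq N_r(v)$ be robust and let $u\in B$. Choose $d\in D\cap N_r(u)$. Let $z$ be the least vertex on the walk formed by shortest paths from $v$ to $u$ and from $u$ to $d$. Then $z\in W(v)\cap D'$ and $u\in N_r(z)$. Thus the at most $c$ balls with centers in $W(v)\cap D'$ cover $B$, and one of them contains $B$. ⌟

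**Claim 2.** *Every ball contains at most $c^{q(1)}$ maximal robust sets.*

*Proof.* We build a rooted tree of nonempty sets, with the given ball as the root. A robust node is a leaf. Any other node $F$ is covered by at most $c$ balls, none of which contains $F$. Its children are its nonempty intersections with these balls. A robust subset of $F$ is contained in one of the children. Hence a maximal robust set inside the root is contained in a leaf, and by maximality it equals that leaf.

Consider a branch $F_0\supsetneq F_1\supsetneq\dots\supsetneq F_m$, where $F_i=F_{i-1}\cap N_r(v_i)$. Choose $u_i\in F_{i-1}\setminus F_i$. Then $v_i$ $r$-dominates $u_{i+1},\dots,u_m$, but not $u_i$. Lemma 4 gives $m\le q(1)$, so there are at most $c^{q(1)}$ leaves. ⌟

The two claims prove the lemma with $\kappa=c^{q(1)+1}$. $\square$

We now construct the kernel. To keep the cells from interacting too much, we first remove a few vertices, in the spirit of the closure operation of [14].

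**Lemma 6.** *For every $\varepsilon>0$ there is a constant $L$ such that sets $Z,R\subseteq V(G)$ with the following properties can be computed in $O(r)$ rounds.*

1. *$|N_r(v)\cap Z|\le L$ for all $v\in V(G)$, and $|N_r(u)\cap R|\le L$ for all $u\in Z$.*
2. *Some subset of $R$ of size at most $\gamma$ $r$-dominates $Z$.*
3. *Every set $S$ that $r$-dominates $Z$ can be extended, in $O(r)$ further rounds, to a distance-$r$ dominating set of $G$ of size at most $(1+\varepsilon)|S|+\varepsilon\gamma$.*

*Proof.* Compute $D_0$ by Lemma 5, and let $m=c+\lceil c\kappa/\varepsilon\rceil$. A *fan* at $v$ is a family of paths from $v$ to $D_0$, each of length between $1$ and $3r$, that pairwise share only $v$. Let $Y$ be the set of vertices that have a fan of $m$ paths.

**Claim 1.** $|Y|\le\varepsilon\gamma$.

*Proof.* Consider such a fan at $v$. The least vertex of each path lies in $W(v)$, and those least vertices that differ from $v$ are pairwise distinct. Hence $v$ is the least vertex of at least $m-c$ paths, and so $v\in W(d)$ for at least $m-c$ vertices $d\in D_0$. Double counting gives $(m-c)|Y|\le c|D_0|\le c\kappa\gamma$. ⌟

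Let $G'=G-Y$ and $\Delta=m^{3r}$.

**Claim 2.** *For every $v\in V(G')$, at most $\Delta$ vertices of $D_0$ have distance at most $3r$ from $v$ in $G'$.*

*Proof.* Take a breadth-first search tree of $G'$ with root $v$, and keep only the paths from $v$ to these vertices. A node with $m$ children would have a fan of $m$ paths and would belong to $Y$. The tree therefore has at most $\sum_{i=0}^{3r}(m-1)^i\le\Delta$ nodes. ⌟

Let $U=V(G)\setminus N_r(Y)$. Every path of length at most $r$ with an end in $U$ lies in $G'$. Assign each $u\in U$ to the vertex of $D_0\cap N_r(u)$ with least identifier. The *cell* $Q_d$ consists of the vertices assigned to $d$. Claim 2 has two consequences.

(a) Every ball meets at most $\Delta$ cells. Indeed, if $N_r(v)$ meets $Q_d$, then $v\in V(G')$ and $\operatorname{dist}_{G'}(v,d)\le2r$.

(b) For $u\in U$, the balls containing $u$ together meet at most $\Delta$ cells. Indeed, if one of them meets $Q_d$, then $\operatorname{dist}_{G'}(u,d)\le3r$.

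Let $k=\lceil\Delta/\varepsilon\rceil$. Each $d\in D_0$ computes an inclusion-minimal $k$-core $Z_d$ of $Q_d$, for which it only needs to know $G[N_{2r}(d)]$. Let $Z=\bigcup_dZ_d$.

The *trace* of a vertex $v$ is $N_r(v)\cap Z$. For every nonempty trace, put into $R$ the vertex of least identifier that has this trace. Vertices with the same nonempty trace have distance at most $2r$, so $R$ is computed in $O(r)$ rounds.

By (a), a trace has at most $\Delta q(k)$ elements. By (b), all traces containing a given $u\in Z$ are subsets of one set of size at most $\Delta q(k)$. Hence property 1 holds with $L=2^{\Delta q(k)}$.

For property 2, take a minimum distance-$r$ dominating set, discard its vertices with empty trace, and replace the others by their representatives in $R$.

For property 3, output
$$S\cup Y\cup\{d\in D_0: Q_d\not\subseteq N_r(S)\}.$$
This set $r$-dominates $G$. Suppose that $Q_d\not\subseteq N_r(S)$. The vertices of $S$ whose balls meet $Q_d$ then $r$-dominate $Z_d$ but not $Q_d$, so there are more than $k$ of them. By (a), this happens for at most $\Delta|S|/k\le\varepsilon|S|$ cells. Together with Claim 1, this gives the bound. $\square$

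### 3.2 Rounding

**Flows.** Let $Z\subseteq V(G)$ and let $x$ fractionally $r$-dominate $Z$. For each $u\in Z$, fix a breadth-first search tree $T_u$ with root $u$ and vertex set $N_r(u)$. A *pair* is a tuple $(u,d)$ with $u\in Z$ and $d\in N_r(u)$. We call $u$ its *source* and $d$ its *target*, and write $P(u,d)$ for the path from $u$ to $d$ in $T_u$.

A *flow* is a function $\lambda\colon Z\to\mathbb R_{\ge0}$. It sends the amount $\lambda(u)x(d)$ along $P(u,d)$. Its *value*, and the *load* of a vertex $z$, are
$$\operatorname{val}(\lambda)=\sum_{(u,d)}\lambda(u)x(d),\qquad\operatorname{load}(z)=\sum_{(u,d)\,:\,z\in P(u,d)}\lambda(u)x(d).$$
Since $x(N_r(u))\ge1$ for $u\in Z$, and every path has at most $r+1$ vertices, we have
$$\lambda(u)\le\operatorname{load}(u),\qquad\sum_{u\in Z}\lambda(u)\le\operatorname{val}(\lambda),\qquad\sum_{z}\operatorname{load}(z)\le(r+1)\operatorname{val}(\lambda).\tag{1}$$

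The flow is *feasible* if all loads are at most $1$. A number $\varphi$ is a *flow bound* for $\mathcal C$ if
$$\operatorname{val}(\lambda)\le\varphi\cdot x(V(G))$$
for all $G\in\mathcal C$, all $Z$, $x$ and $(T_u)$ as above, and all feasible flows $\lambda$.

The next theorem reduces the design of algorithms to proving flow bounds. It raises a packing until enough constraints are nearly tight. This is the usual primal-dual scheme, which was applied to domination in [13].

**Theorem 7.** *Let $\mathcal C$ be a class of bounded expansion with flow bound $\varphi$. Then $\rho_r(\mathcal C)\le(r+1)\varphi$.*

*Proof.* Let $\varepsilon>0$, and compute $Z$ and $R$ by Lemma 6. Apply Lemma 3 to the instance with elements $Z$ and sets $N_r(v)\cap Z$ for $v\in R$. A round on its incidence graph is simulated by $r$ rounds in $G$.

After lowering all values above $1$ to $1$, we obtain a function $x$, supported on $R$, that fractionally $r$-dominates $Z$. By properties 1 and 2,
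$$x(V(G))\le(1+\varepsilon)\gamma\qquad\text{and}\qquad x(N_r(u))\le L\ \text{ for all }u\in Z.$$

Each $u\in Z$ chooses a tree $T_u$ and sets $\lambda(u)=1/L^2$. A vertex lies on paths of at most $L$ sources, so this flow is feasible.

Call a vertex *saturated* if its load is at least $1/(1+\varepsilon)$. We run $\lceil\log_{1+\varepsilon}L^2\rceil$ phases, each taking $O(r)$ rounds. In a phase, every $u\in Z$ that has no saturated vertex in $N_r(u)$ multiplies $\lambda(u)$ by $1+\varepsilon$. The load of a saturated vertex does not change, because all sources that contribute to it are within distance $r$ of it. Every other load grows by a factor of at most $1+\varepsilon$. Hence the flow remains feasible.

Let $S$ be the set of saturated vertices at the end. If $u\in Z$ was idle in some phase, then $N_r(u)$ meets $S$. Otherwise $\lambda(u)\ge1$ at the end, and $u\in S$ by (1). Thus $S$ $r$-dominates $Z$. Again by (1),
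$$|S|\le(1+\varepsilon)(r+1)\operatorname{val}(\lambda)\le(1+\varepsilon)^2(r+1)\varphi\gamma.$$
Property 3 now yields a distance-$r$ dominating set of size at most $\bigl((1+\varepsilon)^3(r+1)\varphi+\varepsilon\bigr)\gamma$. The total number of rounds is constant, and $\varepsilon$ was arbitrary. $\square$

## 4 Planar graphs and classes of bounded expansion

### 4.1 Quadratic ratio

We keep the notation of Section 3.2 and show that a feasible flow of large value forces a dense shallow minor.

**Crossings.** Pairs $(u,d)$ and $(u',d')$ *cross* if $u\ne u'$, $d\ne d'$, and the paths $P(u,d)$ and $P(u',d')$ share a vertex. For a set $E$ of pairs, let $H(E)$ be the bipartite graph with edge set $E$ whose sides are disjoint copies of the set of sources and the set of targets occurring in $E$.

The next lemma is a bounded-depth version of an observation of Biswal et al. [6].

**Lemma 8.** *If no two pairs of $E$ cross and $H(E)$ has minimum degree at least $2$, then $H(E)$ is a depth-$r$ minor of $G$.*

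*Proof.* All paths in this proof belong to pairs of $E$. Call a vertex *shared* if it lies on two paths with different sources.

Every target is shared, since it has degree at least $2$. No source $u$ is shared. Indeed, $u$ is the source of two paths with different targets, and a path through $u$ with another source would cross one of them.

Split each path $P(u,d)$ into its *prefix*, which consists of the vertices before the first shared vertex, and the remaining *suffix*. The prefix contains $u$ and the suffix contains $d$.

**Claim 1.** *Every path that meets the suffix of $P(u,d)$ has target $d$.*

*Proof.* Let $z$ be the first vertex of the suffix. As $z$ is shared, it lies on a path with a source $u'\ne u$. This path has target $d$, since there are no crossings.

Suppose that a path with target $d'\ne d$ contains a vertex $z'$ of the suffix. Since there are no crossings, its source is $u$. Both $P(u,d)$ and $P(u,d')$ start at the root of the tree $T_u$, so they agree up to $z'$. Hence $z\in P(u,d')$, and $(u,d')$ crosses $(u',d)$, a contradiction. ⌟

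Let the branch set of a source be the union of the prefixes of its paths. Let the branch set of a target be the union of the suffixes of its paths. These subgraphs are connected and have radius at most $r$.

Branch sets of different sources are disjoint, because prefixes contain no shared vertices. Branch sets of different targets are disjoint by Claim 1. Suppose that a prefix meets a suffix. Then the two paths have the same source, because the common vertex is not shared, and the same target, by Claim 1. So they are the same path, which is impossible.

Finally, for each $(u,d)\in E$ an edge of $G$ joins the prefix of $P(u,d)$ to its suffix. $\square$

**Lemma 9.** *Let $\beta\ge1$, and suppose that all bipartite depth-$r$ minors of $G$ have edge density at most $\beta$. Then every feasible flow satisfies*
$$\operatorname{val}(\lambda)\le16\beta^2(r+1)\cdot x(V(G)).$$

*Proof.* Call a vertex $d$ *heavy* if $x(d)>1/(4\beta)$, and *light* otherwise. Let $M_h$ and $M_\ell$ be the sums of $x$ over the heavy and the light vertices, respectively. Write $F=\operatorname{val}(\lambda)=F_h+F_\ell$, according to whether the target of a pair is heavy or light. There are at most $4\beta M_h$ heavy vertices and each has load at most $1$, so
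$$F_h\le4\beta M_h.\tag{2}$$

We choose random sets $A$ and $B$, with all choices independent. Each $u\in Z$ is put into $A$ with probability $\lambda(u)/(4\beta(r+1))$, which is at most $1$ by (1). Each light vertex $d$ is put into $B$ with probability $4\beta x(d)$. Let $E_0$ be the set of pairs $(u,d)$ with $u\in A$ and $d\in B$. A pair with light target belongs to $E_0$ with probability $\lambda(u)x(d)/(r+1)$. Using (1), we obtain
$$\mathbb E|E_0|=\frac{F_\ell}{r+1},\qquad\mathbb E|A|\le\frac{F}{4\beta(r+1)},\qquad\mathbb E|B|=4\beta M_\ell.$$

Two crossing pairs have different sources and different targets, so they belong to $E_0$ independently. For a fixed pair $(u,d)$, the sum of $\lambda(u')x(d')$ over all pairs that cross it is at most
$$\sum_{z\in P(u,d)}\operatorname{load}(z)\le r+1.$$
The expected number of crossings within $E_0$, counted without order, is therefore at most
$$\frac12\sum_{(u,d)\,:\,d\text{ light}}\frac{\lambda(u)x(d)}{r+1}\cdot\frac{r+1}{r+1}=\frac{F_\ell}{2(r+1)}.$$
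Delete one pair from each crossing. The remaining set $E_1$ has no crossings, and $\mathbb E|E_1|\ge F_\ell/(2(r+1))$.

We always have $|E_1|\le\beta(|A|+|B|)$. To see this, repeatedly delete vertices of degree at most $1$ from $H(E_1)$. Each deletion removes at most $1\le\beta$ edges. What remains is either empty or, by Lemma 8, a bipartite depth-$r$ minor of $G$.

Taking expectations gives
$$\frac{F_\ell}{2(r+1)}\le\frac{F}{4(r+1)}+4\beta^2M_\ell,$$
that is, $F_\ell\le F/2+8\beta^2(r+1)M_\ell$. Adding (2) yields $F\le F/2+8\beta^2(r+1)(M_\ell+M_h)$, as required. $\square$

**Theorem 10.** *Let $\mathcal C$ be a class of bounded expansion whose bipartite depth-$r$ minors have edge density at most $\beta$, where $\beta\ge1$. For every $\varepsilon>0$ there is a deterministic constant-round algorithm that computes on every $G\in\mathcal C$ a distance-$r$ dominating set of size at most*
$$\bigl(16\beta^2(r+1)^2+\varepsilon\bigr)\cdot\gamma_r(G).$$
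*In particular, $\rho_r\le64(r+1)^2$ for planar graphs, and $\rho_r=O(h^2\log h\cdot r^2)$ for graphs with no $K_h$ minor.*

*Proof.* Combine Theorem 7 and Lemma 9. Bipartite planar graphs have edge density less than $2$. For graphs with no $K_h$ minor we may take $\beta=O(h\sqrt{\log h})$. $\square$

### 4.2 Lower bounds

We state the Ramsey argument of [9, 18] in a form that also serves in Section 5. A *box* in $\mathbb Z^\delta$ is a product of finite intervals.

**Lemma 11.** *Let $\delta\in\{1,2\}$, and let $\Gamma$ be the Cayley graph of $\mathbb Z^\delta$ with respect to a finite symmetric generating set. Suppose that its balls of radius $r$ have $n_r$ vertices, and that some family of them partitions $\mathbb Z^\delta$. If $\mathcal C$ contains all subgraphs of $\Gamma$ induced by boxes, then $\rho_r(\mathcal C)\ge n_r$.*

*Proof.* Fix a $T$-round algorithm that always outputs a distance-$r$ dominating set on $\mathcal C$. Constants in the $O$-notation depend only on $\Gamma$, $r$ and $T$.

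Let $G$ be induced by a box that consists of $b$ consecutive *blocks*, each a box with all sides of length $m$. Then $G$ has $n=bm^\delta$ vertices. Take the centers of those balls of the partition that lie inside the box, and add the $O(n/m)$ vertices not covered by them. This shows that
$$\gamma_r(G)\le n/n_r+O(n/m).$$

Call a vertex *inner* if its radius-$T$ neighborhood in $\Gamma$ lies inside its block. In each block, all but an $O(1/m)$ fraction of the vertices are inner.

Let $s$ be the size of the radius-$T$ neighborhood of the origin. We color each $s$-element subset of $\{1,\dots,n\}$ with the output of the origin when these identifiers are placed on that neighborhood in lexicographically increasing order. By Ramsey's theorem there is a number $n_0$, depending only on $s$ and $m$, such that any $n_0$ identifiers contain a monochromatic set of size $m^\delta$. Extracting such sets repeatedly, we use up all but fewer than $n_0$ identifiers. Place each monochromatic set on a block in lexicographically increasing order, and place the remaining identifiers arbitrarily.

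The lexicographic order is invariant under translations. Hence all inner vertices of a monochromatic block produce the same output. For large $m$, the block contains a ball of radius $r$ that consists of inner vertices. Its center must be dominated, so all inner vertices of the block are selected.

The algorithm thus selects at least $(1-O(1/m))(n-n_0)$ vertices. Choosing first $m$ and then $b$ large, we bring its ratio arbitrarily close to $n_r$ or above it. $\square$

**Theorem 12.** *If $\mathcal C$ contains all planar graphs, then $\rho_r(\mathcal C)\ge3r^2+3r+1$.*

*Proof.* Let $\Gamma$ be the triangular lattice, with generators $\pm(1,0)$, $\pm(0,1)$ and $\pm(1,1)$. It is planar. The distance from the origin to $(a,b)$ is $\max(|a|,|b|,|a-b|)$, and $n_r=3r^2+3r+1$.

Let $\Lambda$ be the subgroup generated by $v_1=(2r+1,r)$ and $v_2=(-r,r+1)$. It has index $n_r$. The six vectors $\pm v_1$, $\pm v_2$ and $\pm(v_1+v_2)$ have distance $2r+1$ from the origin. Every other nonzero vector $(a,b)=iv_1+jv_2$ satisfies
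$$\max(|a|,|b|,|a-b|)^2\ge a^2-ab+b^2=n_r(i^2-ij+j^2)\ge3n_r>(2r)^2.$$
Hence the balls with centers in $\Lambda$ are disjoint. As their size equals the index of $\Lambda$, they partition $\mathbb Z^2$, and Lemma 11 applies. $\square$

## 5 Classes of bounded treewidth

### 5.1 Linear ratio

When the treewidth is bounded, a standard separator argument gives a flow bound that does not depend on $r$.

**Lemma 13.** *Let $G$ have treewidth at most $t$, and let $x\colon V(G)\to\mathbb R_{\ge0}$. There is a set $X$ of at most $2(t+1)\,x(V(G))$ vertices such that $x(V(C))\le1/2$ for every component $C$ of $G-X$.*

*Proof.* We use induction on $|V(G)|$. If $x(V(G))\le1/2$, let $X=\emptyset$.

Otherwise, root a tree decomposition of width at most $t$. For a node $a$, let $V_a$ be the union of the bags in its subtree. Choose a deepest node $a$ with $x(V_a)>1/2$, and let $B$ be its bag. Every component of $G-B$ that meets $V_a$ is contained in $V_{a'}$ for a child $a'$ of $a$, so its weight is at most $1/2$.

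Apply the induction hypothesis to $G-V_a$ to obtain $X'$. Then $X=X'\cup B$ has the required property, and
$$|X|\le2(t+1)\bigl(x(V(G))-\tfrac12\bigr)+t+1.\qquad\square$$

**Theorem 14.** *If all graphs in $\mathcal C$ have treewidth at most $t$, then $\rho_r(\mathcal C)\le4(t+1)(r+1)$.*

*Proof.* The class has bounded expansion, so by Theorem 7 it suffices to show that $4(t+1)$ is a flow bound. Let $\lambda$ be a feasible flow, and take $X$ from Lemma 13.

If $P(u,d)$ avoids $X$, then $d$ lies in the same component of $G-X$ as $u$. For each source $u$, such targets therefore have total weight at most $1/2\le x(N_r(u))/2$. Hence at least half of the flow passes through $X$, and
$$\operatorname{val}(\lambda)\le2\sum_{z\in X}\operatorname{load}(z)\le2|X|\le4(t+1)\,x(V(G)).\qquad\square$$

### 5.2 Lower bounds

Theorem 14 is tight up to an absolute constant, in both $t$ and $r$. Versions of the following bound appear in [5] for cycles and in [4] for $r=1$.

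**Theorem 15.** *Let $t\ge1$. If $\mathcal C$ contains the $t$-th powers of all paths, then $\rho_r(\mathcal C)\ge2tr+1$. In particular, this holds for the class of graphs of treewidth at most $t$.*

*Proof.* Apply Lemma 11 to $\mathbb Z$ with generators $\pm1,\dots,\pm t$. The balls are the intervals with $2tr+1$ elements, and $\mathbb Z$ can be partitioned into such intervals. The boxes induce $t$-th powers of paths, which have treewidth at most $t$. $\square$

We can now classify the minor-closed classes.

**Theorem 16.** *Let $\mathcal C$ be a proper minor-closed class. In the following statements, the implicit constants depend only on $\mathcal C$.*

1. *If $\mathcal C$ excludes a path, then $\rho_r(\mathcal C)=1$ for all $r$.*
2. *If $\mathcal C$ contains all paths and excludes a planar graph, then $\rho_r(\mathcal C)=\Theta(r)$.*
3. *If $\mathcal C$ contains all planar graphs, then $\rho_r(\mathcal C)=\Theta(r^2)$.*

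*Proof.* In the first case all components have bounded diameter. Every vertex learns its component in a constant number of rounds, and the vertices of a component agree on an optimal solution.

In the second case $\mathcal C$ has bounded treewidth by the theorem of Robertson and Seymour [25]. We apply Theorem 14, and Theorem 15 with $t=1$.

The third case follows from Theorems 10 and 12. $\square$

## 6 Conclusion

On minor-closed classes, the cost of locality for distance-$r$ domination is governed by two obstructions. Long paths force a ratio linear in $r$, and large grids force a quadratic one. We have shown that, up to a factor independent of $r$, nothing worse can happen. Local domination cores remove the difficulty caused by large degrees, and the remaining loss is controlled by how much flow the graph can carry on short paths.

We have not determined the exact constant. The main open question is whether $\rho_r=3r^2+3r+1$ on planar graphs, as is the case for $r=1$. Our algorithm also uses large messages, and its number of rounds grows very quickly with $r$. It would be interesting to obtain the ratio $O(r^2)$ in a number of rounds polynomial in $r$, or in the presence of vertex weights.
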